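\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[text={5.7in,9.3in},centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Diff}{Diff}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\U}{\mathcal{U}}

\title[Robust and generic synchronization]{Robust and generic synchronization in minimal iterated function systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every closed connected manifold of dimension at least two carries a $C^1$ open set of pairs of $C^1$ diffeomorphisms that act minimally and synchronize exponentially, for all positive probabilities at once. For any number of generators from two on, we determine the $C^0$ closure of the largest such open set: it consists exactly of the systems without a trapping region. We also prove, in all dimensions and for $1\le r\le\infty$, that exponential synchronization is $C^r$ open and dense among minimal expanding systems with negative fiber Lyapunov exponents. Without expansion the same holds after adding one generic generator.

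\noindent MSC 37H12, 37C20, 37C05
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected Riemannian manifold without boundary, of dimension $d\ge1$. Diffeomorphisms $f_0,\ldots,f_k$ of $M$, $k\ge1$, are composed at random, the choices being independent and $f_i$ having probability $p_i>0$. We ask how common it is for the resulting iterated function system to be both
\begin{enumerate}[label=(\roman*)]
\item minimal: the images of any point under all compositions are dense;
\item synchronizing: two points that undergo the same random compositions approach each other almost surely.
\end{enumerate}

On the circle the answer is known. Building on work of Antonov \cite{ant}, Kleptsyn and Nalskii \cite{kn} and Malicet \cite{mal}, Kleptsyn, Kudryashov and Okunev \cite{kko} proved that a generic system of orientation preserving circle diffeomorphisms either has a trapping region, or is robustly minimal and synchronizes for all probabilities. Their proof relies on the order of the circle.

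On a general manifold, Homburg \cite{hom} constructed a $C^1$ open set of minimal synchronizing systems of $C^2$ diffeomorphisms. The construction takes at least $2d+2$ generators, and the probabilities are fixed beforehand. He obtained two generators on surfaces and in examples on tori. Besides minimality and negative Lyapunov exponents, his argument needs a global hypothesis: some generator has an attracting fixed point whose basin has stationary measure larger than $1/2$. The criteria of Newman \cite{new}, Gelfert and Salcedo \cite{gs} and Barrientos and Malicet \cite{bm,bm2} use proximality as the global hypothesis. They do not say how often it holds.

A global hypothesis cannot simply be omitted. The circle diffeomorphisms
\[
f_0(x)=x+\tfrac1{8\pi}\sin(4\pi x),\qquad f_1(x)=x+\sqrt2 \pmod 1
\]
generate a minimal system. They have no common invariant measure, so the Lyapunov exponent is negative \cite{bax}. Yet the orbits of $x$ and $x+1/2$ stay antipodal.

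We show that such behavior is exceptional in every dimension. We then use this to approximate every system without a trapping region by robustly minimal and synchronizing ones, with the same number of generators.

\subsection{Minimality and trapping regions}

A \emph{system} is an element $f=(f_0,\ldots,f_k)$ of $\mathcal D^r=\Diff^r(M)^{k+1}$, $1\le r\le\infty$. For a word $w=w_0\cdots w_{n-1}$ in the letters $0,\ldots,k$ put $f_w=f_{w_{n-1}}\circ\cdots\circ f_{w_0}$. The system is \emph{minimal} if $\{f_w(x)\}_w$ is dense for every $x\in M$.

\begin{definition}
A trapping region for $f$ is an open set $U$, $\emptyset\neq U\neq M$, with $f_i(\overline U)\subset U$ for all $i$. The system $f$ is expanding if for each $x\in M$ there is a word $w$ with $\|Df_w(f_w^{-1}(x))\|<1$.
\end{definition}

A trapping region excludes minimality and survives $C^0$ small perturbations. The term expanding, which refers to the inverse maps, is from Barrientos, Fakhari, Malicet and Sarizadeh \cite{bfms}. They prove that the minimal expanding systems form a $C^1$ open set. Expansion is the standard source of robust minimality. It holds, for instance, if there is a blending region as in \cite{hn} whose images cover $M$. It also holds in the example above.

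\subsection{Exponential synchronization}

Probability vectors $p=(p_0,\ldots,p_k)$ always have positive entries. Let $\nu^+$ be the associated Bernoulli measure on $\Sigma^+=\{0,\ldots,k\}^{\mathbb N}$, let $\E$ be its expectation and $\sigma$ the shift, and write $f^n_\omega=f_{\omega_0\cdots\omega_{n-1}}$. A probability measure $m$ on $M$ is \emph{stationary} if $m=\sum p_i(f_i)_*m$. Then $\nu^+\times m$ is invariant under $F^+(\omega,x)=(\sigma\omega,f_{\omega_0}(x))$, and $m$ is called ergodic if $\nu^+\times m$ is. Stationary measures of minimal systems have full support. We say that $(f,p)$ has \emph{negative fiber Lyapunov exponents} if
\[
\lambda(m)=\inf_{n\ge1}\frac1n\int\E\ln\|Df^n_\omega(x)\|\,dm(x)<0
\]
for some ergodic stationary measure $m$.

\begin{definition}
The pair $(f,p)$ synchronizes exponentially if there are $C>0$, $0<\alpha\le1$ and $0<\theta<1$ such that
\begin{equation}\label{e:sync}
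\E\dist(f^n_\omega(x),f^n_\omega(y))^\alpha\le C\theta^n\dist(x,y)^\alpha
\qquad\text{for all }x,y\in M,\ n\ge0.
\end{equation}
\end{definition}

Points $x,y$ are \emph{proximal} if $\inf_w\dist(f_w(x),f_w(y))=0$, and \emph{distal} otherwise. The system is proximal if all pairs of points are. The following criterion is essentially known \cite{new,gs,bm,bm2}. We include a proof because we need its estimates.

\begin{proposition}\label{p:crit}
Let $f\in\mathcal D^1$ be minimal. Then $(f,p)$ synchronizes exponentially if and only if it has negative fiber Lyapunov exponents and $f$ is proximal. In that case the stationary measure is unique. Moreover, for $\nu^+$-almost every $\omega$ there is an open and dense set $W(\omega)$ of full volume such that, for each of its compact subsets, the diameter of the image under $f^n_\omega$ decays exponentially.
\end{proposition}

Our first result describes where robust synchronization can be found.

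\begin{theorem}\label{t:dense}
Let $d\ge2$ and $k\ge1$. Let $\mathcal S$ be the $C^1$ interior of the set of systems in $\mathcal D^1$ that are minimal and synchronize exponentially for every probability vector. A system in $\mathcal D^1$ is a $C^0$ limit of systems in $\mathcal S$ if and only if it has no trapping region.
\end{theorem}

There is no trapping region if the system is minimal, if some generator is the identity, or if some generator preserves a volume. In particular $\mathcal S$ is nonempty for $k=1$. With Proposition~\ref{p:crit}, this gives the minimality, negative exponents, unique stationary measure and synchronization of \cite{hom} with two generators of class $C^1$, with one open set serving all probabilities. A single diffeomorphism cannot satisfy \eqref{e:sync}. Nor can $C^0$ limits be replaced by $C^1$ limits: if all generators are $C^1$ close to one hyperbolic toral automorphism, an invariant cone field forces a positive exponent.

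The second result removes the global hypothesis on an open and dense set.

\begin{theorem}\label{t:generic}
Let $d\ge1$, $k\ge1$ and $1\le r\le\infty$. Let $\mathcal N^r$ be the set of minimal expanding systems in $\mathcal D^r$ that have negative fiber Lyapunov exponents for at least one probability vector. Then $\mathcal N^r$ is $C^1$ open in $\mathcal D^r$, and the proximal systems form a $C^1$ open and $C^r$ dense subset of it. A system from this subset synchronizes exponentially for exactly those $p$ for which its fiber Lyapunov exponents are negative.
\end{theorem}

We do not know whether ``minimal and expanding'' can be weakened to ``robustly minimal'' in this theorem. If one more generator is allowed, then minimality alone suffices; see Theorem~\ref{t:extra}.

\subsection{Invariant graphs for skew product systems}

The estimate \eqref{e:sync} also yields the attracting invariant graph of \cite{hom}. For two-sided sequences $\omega$ it gives
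\[
\E\dist\big(f^{n+1}_{\sigma^{-n-1}\omega}(x),f^n_{\sigma^{-n}\omega}(y)\big)^\alpha\le C\theta^n(\operatorname{diam}M)^\alpha .
\]
So $f^n_{\sigma^{-n}\omega}(x)$ converges almost surely to a limit $X(\omega)$ that does not depend on $x$, and $f_{\omega_0}(X(\omega))=X(\sigma\omega)$. The natural extension of $\nu^+\times m$ has conditional measures $\lim_n(f^n_{\sigma^{-n}\omega})_*m=\delta_{X(\omega)}$.

\section{Proofs}

Theorem~\ref{t:generic} is used for Theorem~\ref{t:dense} and is proved first. The steps are as follows.
\begin{description}
\item[{\rm 2.1}] uniform local contraction, and Proposition~\ref{p:crit};
\item[{\rm 2.2}] general position of finite pieces of orbits;
\item[{\rm 2.3}] largest tuples of mutually distal points;
\item[{\rm 2.4}] invariance of such tuples under the inverse maps;
\item[{\rm 2.5}] density of proximality, which gives Theorem~\ref{t:generic};
\item[{\rm 2.6}] $C^0$ approximation by minimal expanding systems;
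\item[{\rm 2.7}] negative exponents for all probabilities, which gives Theorem~\ref{t:dense}.
\end{description}
Metric balls $B(x,\rho)$ are closed and small enough to be convex.

\subsection{Local contraction}

Given $N\in\mathbb N$ and $\delta>0$, put
\[
L(\omega,x)=\max_{B(x,\delta)}\|Df^N_\omega\|,\qquad
\Pi_n(\omega,x)=\prod_{j=0}^{n-1}L(\sigma^{jN}\omega,f^{jN}_\omega(x)).
\]
If $\Pi_n\to0$, then induction shows that $f^{nN}_\omega$ is $\Pi_n$-Lipschitz on $B(x,\delta/\max_{j\ge0}\Pi_j)$ for all $n$.

\begin{lemma}\label{l:local}
Let $f$ be minimal and let $(f,p)$ have negative fiber Lyapunov exponents. Then the stationary measure is unique, and there are $N$, $\delta$, $0<\alpha\le1$ and $\kappa<1$ with
\begin{equation}\label{e:local}
\E L(\omega,x)^\alpha<\kappa\qquad\text{for all }x\in M.
\end{equation}
\end{lemma}

\begin{proof}
Let $m$ be ergodic with $\lambda(m)<0$. For suitable $N,\delta$ we have $\int\E\ln L\,dm<0$. By Birkhoff's theorem for $(F^+)^N$, we get $\Pi_n\to0$ on a set of positive $\nu^+\times m$ measure. Also, for almost every $(\omega,x)$ the orbit $f^n_\omega(x)$ equidistributes to $m$. Using a countable base of $M$, we find a nonempty open set $B$ and a positive measure set of $\omega$ for which all orbits from $B$ equidistribute to $m$. Every ergodic stationary measure charges $B$, and hence equals $m$. This proves uniqueness.

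Let $P\phi=\sum p_i\,\phi\circ f_i$ and $\phi_n(x)=\E\ln\|Df^n_\omega(x)\|$. Fix $l$ with $\int\phi_l\,dm<0$. Summing $\phi_{n+l}-\phi_n\le P^n\phi_l$ over $0\le n<N$ gives
$l\phi_N\le\sum_{n<N}P^n\phi_l+O(1)$.
As $m$ is unique, $N^{-1}\sum_{n<N}P^n\phi_l$ converges uniformly to $\int\phi_l\,dm$. So $\max\phi_N<0$ for large $N$. For such $N$ and small $\alpha$ we obtain $\max_x\E\|Df^N_\omega(x)\|^\alpha<1$. Now take $\delta$ small.
\end{proof}

Inequality \eqref{e:local} persists, with the same constants, on a $C^1$ neighborhood of $f$. By Jensen's inequality it implies negative exponents. Together with \cite{bfms} this shows that $\mathcal N^r$ is $C^1$ open. It also implies $\E\Pi_n^\alpha\le\kappa^n$. So for every $x$, almost surely $\Pi_n(\omega,x)\to0$ exponentially.

\begin{proof}[Proof of Proposition~\ref{p:crit}]
Clearly \eqref{e:sync} implies proximality. Letting $y$ tend to $x$ along the vectors of an orthonormal basis gives $\E\|Df^n_\omega(x)\|^\alpha\le dC\theta^n$, so the exponents are negative.

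Conversely, assume \eqref{e:local} and proximality. Put $V=\min(\dist,\delta)^\alpha$ and $QV(x,y)=\E V(f^N_\omega(x),f^N_\omega(y))$. Then $QV\le V$ everywhere, and $QV\le\kappa V$ where $\dist\le\delta$. The continuous functions $Q^jV$ decrease with $j$. By proximality, at each point of the compact set $\{\dist\ge\delta\}$ they eventually drop below $\delta^\alpha$. Hence $Q^jV\le\kappa'V$ on $M\times M$ for some $j$ and some $\kappa'<1$, and \eqref{e:sync} follows.

Fix $x_0\in M$ and a small $\gamma>0$. Let $W(\omega)$ be the open set of points that have a neighborhood on which $\dist(f^n_\omega(\cdot),f^n_\omega(x_0))=O(e^{-\gamma n})$ uniformly. By \eqref{e:sync}, the bound on $\E\Pi_n^\alpha$ and the Borel--Cantelli lemma, each $x$ lies in $W(\omega)$ almost surely. By Fubini's theorem $W(\omega)$ almost surely has full volume, and so is dense.
\end{proof}

\subsection{General position}

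The \emph{orbit graph} of $f$ has vertex set $M$ and, for all $x$ and $i$, an $i$-edge from $x$ to $f_i(x)$. We call $f$ \emph{sparse} if no finite subgraph has more edges than vertices. Then, ignoring directions, each connected component contains at most one cycle. An edge that lies on no cycle is a \emph{bridge}. A closed directed walk never uses a bridge.

\begin{lemma}\label{l:gp}
\begin{enumerate}[label=(\roman*)]
\item Sparse systems are dense in $\mathcal D^r$.
\item Let $\Delta\subset M$ be a finite union of submanifolds of dimension less than $d$. For a dense set of $g\in\Diff^\infty(M)$, there is no $x$ with $x,g(x),\ldots,g^d(x)$ all in $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the multijet transversality theorem \cite[Theorem II.4.13]{gg} in the following form. Given a submanifold of $M^n\times Y^n$ of codimension greater than $nd$, there is a residual set of smooth maps $h:M\to Y$ for which $(x_1,\ldots,x_n,h(x_1),\ldots,h(x_n))$ misses it whenever the $x_j$ are distinct.

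For (i) take $Y=M^{k+1}$. There are countably many finite labelled graphs with at most one $i$-edge leaving each vertex. Realizing one with $n$ vertices and $e>n$ edges is a condition of codimension $ed>nd$. For (ii) take $Y=M$. If the $n=d+1$ points are distinct, the codimension is at least $d^2+d+1>nd$. Otherwise $x\in\Delta$ has least period $n\le d$, which has codimension at least $nd+1$.
\end{proof}

\subsection{Distal tuples}\label{s:distal}

Let $\U\subset\mathcal N^r$ be a nonempty open set on which \eqref{e:local} holds with fixed $p,N,\delta,\alpha,\kappa$. Every point of $\mathcal N^r$ has such neighborhoods. If $g\in\U$ and $\dist(x,y)\le\delta$, some word multiplies this distance by at most $\kappa^{1/\alpha}$, and by repetition $x,y$ are proximal. Therefore
\begin{equation}\label{e:distal}
x,y\text{ are distal for }g\iff\dist(g_u(x),g_u(y))\ge\delta\text{ for all words }u .
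\end{equation}
This condition is closed in $(g,x,y)$ and is preserved by the maps $g_i$. So the largest number $K(g)$ of mutually distal points is finite and upper semicontinuous in $g$. In particular proximality, which means $K(g)=1$, is open. For $r=1$ this gives the $C^1$ openness in Theorem~\ref{t:generic}.

To prove density we assume that $\U$ contains no proximal system, and reach a contradiction in Section~\ref{s:end}. Passing to the open subset where $K(g)$ is least, we may assume that
\[
K(g)=K\ge2\quad\text{for all }g\in\U .
\]
A $K$-tuple of mutually distal points is called \emph{full}. Points $x,x'$ are \emph{twins} if $(x,A')$ and $(x',A')$ are both full for some $(K-1)$-tuple $A'$. These notions are modelled on the $F$-cliques and stable pairs in the solution of the road coloring problem \cite{tra}. Both are preserved by the maps $g_i$, and by limits in which the points and the system $g\in\U$ vary.

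\begin{lemma}\label{l:twins}
Let $g\in\U$.
\begin{enumerate}[label=(\roman*)]
\item If $x,x'$ are twins and $x',y$ are distal, then $x,y$ are distal.
\item There is no cover of $M$ by open sets that each consist of mutual twins.
\end{enumerate}
\end{lemma}

\begin{proof}
Twins are not distal, by maximality of $K$. If $x,y$ were proximal, images of $(x,x',y)$ would converge to a triple $(\bar x,\bar x',\bar x)$. Then $\bar x,\bar x'$ would be distal twins. This proves (i). Given a cover as in (ii), the set of points distal to $x$ would be locally constant in $x$, hence constant. This is impossible, since distal pairs exist and no point is distal to itself.
\end{proof}

\begin{lemma}\label{l:sinks}
After shrinking $\U$, there are a nonempty word $w$ and disjoint balls $U_1,\ldots,U_K$ with the following property. For each $g\in\U$, the map $g_w$ sends $U_j$ into itself with Lipschitz constant at most $1/2$, and the tuple $A(g)=(a_1,\ldots,a_K)$ of its fixed points in these balls is full.
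\end{lemma}

\begin{proof}
Fix $g\in\U$. The full tuples form a compact invariant set for the diagonal action on $M^K$, so they carry a stationary measure. By Poincar\'e recurrence, there are a full tuple $(x_j)$ and a sequence $\omega$ such that $(g^{nN}_\omega(x_j))_j$ accumulates on $(x_j)$ and $\Pi_n(\omega,x_j)\to0$ for all $j$. Take small balls $U_j$ from a fixed countable family, with $x_j\in\inte U_j$. For a suitable initial word $w$ of $\omega$, the map $g_w$ sends each $U_j$ into itself with Lipschitz constant at most $1/2$. The tuple of fixed points is $\lim_n(g_w^n(x_j))_j$, so it is full.

For each of the countably many choices of $w,U_1,\ldots,U_K$, the systems with the stated property form a closed subset of $\U$. These subsets cover $\U$. By Baire's theorem one of them has interior.
\end{proof}

The $K$ closed walks with label $w$ that start at $a_1,\ldots,a_K$ will be called the \emph{loops}. A perturbation within $\U$ that leaves the edges of the loops unchanged does not change $A(g)$.

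Only one kind of perturbation is needed. Given $z\in M$, use a chart around $z$ and a small coordinate ball $H$ centered at $z$. Let $\chi$ be a smooth function with values in $[0,1]$, supported in $H$ and equal to $1$ near $z$. For small $s\in\mathbb R^d$ put
\[
h_s(x)=x+\chi(x)s,\qquad g^s=(g_0,h_s\circ g_1,g_2,\ldots,g_k).
\]
This changes only $1$-edges that end in $H$. For fixed $H$ we have $g^s\to g$ in $\mathcal D^r$ as $s\to0$.

\begin{lemma}\label{l:move}
Let $g\in\U$. Suppose that $z$ is an entry of $g_{v1}(A(g))$ for some word $v$, and that no $1$-edge of the loops ends at $z$. Then there are a word $u$ and a $(K-1)$-tuple $A'$ such that, for small $H$ and then small $s$,
\[
g^s_u(A(g^s))=(z+s,A')
\]
up to the order of the entries.
\end{lemma}

\begin{proof}
Take $v$ as short as possible, put $u=v1$ and write $g_u(A(g))=(z,A')$. Among the edges of the loops and of the $K$ walks with label $u$ from $A(g)$, the $1$-edge ending at $z$ occurs exactly once, as the last edge of one walk. Take $H$ so small that none of the other $1$-edges involved ends in $H$.
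\end{proof}

\subsection{Invariance under the inverse maps}

\begin{lemma}\label{l:connect}
Let $f\in\U$ be sparse and let $i$ be a letter. Suppose that $z_n$ and $z_n'$ converge to the same point $z$, and that $f_i^{m_n}(z_n)\to y$ and $f_i^{m_n}(z_n')\to y'$, where $m_n\ge0$. Then $y,y'$ are twins for $f$.
\end{lemma}

\begin{proof}
Relabel so that $i=0$. We may replace $z,z_n,z_n'$ by their images under $f_0^{-l}$ and $m_n$ by $m_n+l$. In this way we arrange that the $1$-edge $e$ ending at $z$ is a bridge. Indeed, if $z$ is periodic for $f_0$, the only cycle in its component consists of $0$-edges. Otherwise $f_0^{-l}(z)$ lies on no cycle for large $l$.

We claim that for a suitable $H$, in which no $1$-edge of the loops ends, there are arbitrarily small $s$ and words $v$ with
\begin{equation}\label{e:hit}
f^s_{v1}(a_1)=z .
\end{equation}
By expansion and compactness, there are $\rho>0$ and a finite set $\mathcal W$ of words such that each $x$ has a word $v\in\mathcal W$ for which $f_v$ is $\frac12$-Lipschitz on $B(f_v^{-1}(x),\rho)$. Put $q_0=f_1^{-1}(z)$. Inductively, take such a word $v_j$ for $q_{j-1}$ and put $q_j=f_{v_j}^{-1}(q_{j-1})$. There is a constant $C$, independent of $H$, with
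\[
\dist(f^s_v(x),f_v(x))\le C|s|\qquad(v\in\mathcal W,\ x\in M).
\]
Fix $J$ so large that, for small $\varepsilon$, the map $f_1$ sends $B(q_0,2^{-J}(2C+1)\varepsilon)$ into $\{|x-z|\le\varepsilon\}$. The walk from $q_J$ to $q_0$ with label $v_J\cdots v_1$ does not use $e$, because $e$ is a bridge that starts at $q_0$. So we can fix $H$ such that no $1$-edge of this walk or of the loops ends in $\overline H$. Then $A(f^s)=A(f)$, and $f^s_{v_J\cdots v_1}=f_{v_J\cdots v_1}$ on a fixed neighborhood of $q_J$.

By minimality there is a finite set of words $u$ such that the points $f_u(a_1)$ are $\rho/4$-dense. Let $\varepsilon$ be small, and take $n>J$ with $2^{J-n}\rho\le\varepsilon$. One of these words $u$ satisfies $f^s_u(a_1)\in B(q_n,\rho/2)$ for all $|s|\le\varepsilon$. Now apply $f^s_{v_n},\ldots,f^s_{v_{J+1}}$ in turn. Each step halves the distance to the current point $q_j$ and adds at most $C\varepsilon$. So this distance stays below $\rho/2+2C\varepsilon<\rho$, and we arrive within $(2C+1)\varepsilon$ of $q_J$. The remaining $J$ steps add no error. Hence, for $v=uv_n\cdots v_1$, the continuous map
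\[
s\mapsto z-f_1(f^s_v(a_1))
\]
sends $\{|s|\le\varepsilon\}$ into itself. It has a fixed point by Brouwer's theorem. Since $\chi=1$ on $\{|x-z|\le\varepsilon\}$, this fixed point satisfies \eqref{e:hit}.

Apply Lemma~\ref{l:move} to $g=f^s$. It shows that $(z_n,A')$ and $(z_n',A')$ are full for systems that tend to $g$ as $n\to\infty$. All these systems contain the generator $f_0$. Apply $f_0^{m_n}$ and pass to a subsequence along which $f_0^{m_n}(A')$ converges. We find that $y,y'$ are twins for $g$. As $g$ is arbitrarily close to $f$, they are twins for $f$.
\end{proof}

A \emph{group word} may contain inverse letters, which act by the inverse diffeomorphisms.

\begin{lemma}\label{l:inverse}
For every $g\in\U$ and every group word $\gamma$, the tuple $g_\gamma(A(g))$ is full.
\end{lemma}

\begin{proof}
The assertion is closed in $g$. So it suffices to show that $f_i^{-1}$ preserves distality when $f\in\U$ is sparse. Let $x,y$ be distal. Choose $0<n_1<n_2<\cdots$ such that $f_i^{-n_l}(x,y)$ converges, and put $m_l=n_{l+1}-1$. The map $f_i^{m_l}$ sends $f_i^{-n_{l+1}}(x,y)$ to $f_i^{-1}(x,y)$. It sends $f_i^{-n_l}(x,y)$ to a forward iterate of $(x,y)$, and a subsequence of these iterates converges to a distal pair $(\bar x,\bar y)$. By Lemma~\ref{l:connect}, $\bar x$ is a twin of $f_i^{-1}(x)$ and $\bar y$ is a twin of $f_i^{-1}(y)$. Now use Lemma~\ref{l:twins}(i) twice.
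\end{proof}

\subsection{Density of proximality}\label{s:end}

We now use the expansion of the inverse maps to magnify a small displacement of one entry of a full tuple.

Fix a sparse $f\in\U$. The loop at $a_1$ runs along the unique cycle in its component. Let $e$ be an edge leaving $a_1$ other than the first edge of the loop. Relabel so that $e$ is a $1$-edge, and let $z=f_1(a_1)$. Then $e$ is a bridge, and removing it leaves a tree on the side of $z$. Hence the points $f_u(z)$, for distinct words $u$, are distinct.

\begin{lemma}\label{l:avoid}
For small $H$ around $z$ and small $\rho>0$, every $(x_1,\ldots,x_K)\in M^K$ has a word $u$ such that $f_u$ is $\frac12$-Lipschitz on $B(f_u^{-1}(x_1),\rho)$, and $f^s_u=f_u$ on all the balls $B(f_u^{-1}(x_j),\rho)$.
\end{lemma}

\begin{proof}
For each $j$ there is at most one word $u_j$ with $f_{u_j}(z)=x_j$. The label of a directed walk that uses $e$ and ends at $x_j$ must end in $1u_j$. Choose $n\ge0$ such that none of these at most $K$ words $1u_j$ ends in $10^n$. Then, whatever the word $u'$, no walk with label $u=u'10^n$ that ends at one of the $x_j$ uses $e$. By repeated use of expansion, choose $u'$ with $\|Df_u(f_u^{-1}(x_1))\|<1/2$. For small $H$ and $\rho$ this word $u$ serves a neighborhood of the given tuple. The lemma follows by compactness of $M^K$.
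\end{proof}

Take $A'$ from Lemma~\ref{l:move}, and fix $H$ small enough for both lemmas. Apply Lemma~\ref{l:avoid} to $(z,A')$, then to its preimage under $f_u$, and so on. After $n$ steps we have a word $\bar u_n$ and a tuple $(x_n,A_n)=f_{\bar u_n}^{-1}(z,A')$ with the following property. For $y\in B(x_n,\rho)$ and large $n$, we have $f_{\bar u_n}(y)=z+s$ with $|s|=O(2^{-n})$, and
\[
f^s_{\bar u_n}(y,A_n)=(z+s,A').
\]
By Lemma~\ref{l:move}, $(y,A_n)$ is the image of $A(f^s)$ under a group word for $f^s$. By Lemma~\ref{l:inverse}, $f^s_\gamma(y,A_n)$ is full for $f^s$, for every group word $\gamma$.

Let $(x_*,A_*)$ be a limit point of $(x_n,A_n)$, and let $B$ be the interior of $B(x_*,\rho/2)$. In the limit, $f_\gamma(y,A_*)$ is full for $f$, for all $y\in B$ and all $\gamma$. So each open set $f_\gamma(B)$ consists of mutual twins. These sets cover $M$ by minimality, contrary to Lemma~\ref{l:twins}(ii).

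Thus proximal systems are dense in $\mathcal N^r$. With Proposition~\ref{p:crit}, Theorem~\ref{t:generic} follows. \qed

\subsection{Approximation by minimal expanding systems}\label{s:approx}

We turn to Theorem~\ref{t:dense}, so $d\ge2$. Its ``only if'' part holds because trapping regions persist. Let $\B$ be the closed unit ball in $\mathbb R^d$. A \emph{disc} is the image of a smooth embedding of $\B$ in $M$.

\begin{lemma}\label{l:extend}
For each $\varepsilon>0$, all small $\eta>0$ have the following property. Let $h\in\Diff^\infty(M)$, let $D_1,\ldots,D_n$ be disjoint discs, and let $\psi_j:D_j\to M$ be smooth embeddings with disjoint images. Assume that $h(D_j)\cup\psi_j(D_j)$ has diameter less than $5\eta$, and that $\psi_j\circ h^{-1}$ preserves the orientation of a small ball containing this set. Then the $\psi_j$ have a common extension in $\Diff^\infty(M)$ at $C^0$ distance less than $\varepsilon$ from $h$.
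\end{lemma}

\begin{proof}
We may assume $h=\mathrm{id}$. We use a lemma of Nitecki and Shub \cite[Lemma 13]{ns}: if $d\ge2$, and finitely many distinct points $x_j$ and distinct points $y_j$ satisfy $\dist(x_j,y_j)<t$ with $t$ small, then some diffeomorphism within $2\pi t$ of the identity maps each $x_j$ to $y_j$. Let $h_2$ be such a diffeomorphism that takes the center of each $D_j$ to its image under $\psi_j$. Let $h_1$ be supported in small disjoint neighborhoods of the $D_j$, and shrink them towards their centers so that $h_2h_1(D_j)\subset\inte\psi_j(D_j)$. Being close to the identity, $h_2h_1$ preserves local orientations.

Two equally oriented embeddings of $\B$ in $\mathbb R^d$ differ by a compactly supported diffeomorphism \cite[Theorem 8.3.1]{hir}. So there is $h_3$, supported in disjoint discs slightly larger than the $\psi_j(D_j)$, with $h_3h_2h_1=\psi_j$ on $D_j$. Each of $h_1,h_2,h_3$ moves points by $O(\eta)$.
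\end{proof}

Below, the orientation condition is always met by composing with a reflection of $\B$ where necessary.

\begin{lemma}\label{l:boxes}
Let $g\in\Diff^\infty(M)$ and $\zeta>0$. Let $E$ be a finite set or a finite disjoint union of discs. After an arbitrarily $C^1$ small smooth perturbation of $g$, there are finitely many smooth embeddings $\varphi_l:\B\to M\setminus E$, with disjoint images and $\|D\varphi_l\|<\zeta$, such that among any $d+1$ consecutive points of a $g$-orbit one lies in
\[
\inte E\cup\bigcup_l\varphi_l(\tfrac12\inte\B).
\]
\end{lemma}

\begin{proof}
Triangulate $M\setminus\inte E$ smoothly. In a $d$-simplex, the set where the barycentric coordinate $t_j$ is largest is a cube, with coordinates $(t_i/t_j)_{i\ne j}\in[0,1]^d$. Cut these cubes into small boxes by coordinate hyperplanes. If $E$ is finite, include hyperplanes through its points. Apply Lemma~\ref{l:gp}(ii) to the union $\Delta$ of the boundaries of the boxes. By compactness, each orbit segment of $d+1$ points then meets $\inte E$ or a fixed compact subset of one of the open boxes.

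For each box, let $\varphi_l$ be a product of increasing functions of one variable that maps $\B$ into the open box and maps $\frac12\inte\B$ over this compact subset. The derivatives of these functions can be kept below a constant, depending only on $d$, times the longest side of the box. So $\|D\varphi_l\|<\zeta$ if the boxes are small.
\end{proof}

Let $f$ have no trapping region, fix $\varepsilon>0$, and take $\eta<\varepsilon$ from Lemma~\ref{l:extend}. An $\eta$-chain with label $i_0\cdots i_{n-1}$, $n\ge1$, is a sequence $x_0,\ldots,x_n$ with $\dist(f_{i_j}(x_j),x_{j+1})<\eta$. The endpoints of the $\eta/2$-chains from a given point form a nonempty open set $U$ with $f_i(\overline U)\subset U$ for all $i$. So $U=M$. Replace $f$ by a smooth system within $\eta/2$ of it. Then any two points are joined by an $\eta$-chain. By adding pieces of true orbits we may prescribe how its label begins and ends.

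\subsubsection*{A finite graph}
Let $X$ be a finite set such that every point of $M$ is at distance less than $\eta$ from $X$. We build a finite labelled directed graph $G$. Each vertex has a position in $M$, and each path follows an $\eta$-chain. Distinct vertices may share a position, and every path added below has new interior vertices.
\begin{enumerate}
\item For $x\in X$ take a \emph{safe} vertex $s_x$ at $x$ and an \emph{outlet} $o_x$ at $f_1^{-1}(x)$. Take one further vertex $b$.
\item Join each $s_x$ to $b$ by a path whose label begins with $01$.
\item Take a directed cycle $\mathcal C$ with at least $\#X$ vertices, all new, whose label contains both $0$ and $1$. Join $b$ to a vertex $c$ of $\mathcal C$ by a path.
\item Choose distinct vertices $c_x\in\mathcal C$. Join $c_x$ to $o_x$ by a path whose label ends in $0^{d+1}$, and whose first letter differs from that of the edge of $\mathcal C$ leaving $c_x$.
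\item Whenever a vertex $v$ still has no outgoing $i$-edge and $(v,i)$ is not of the form $(o_x,1)$, add an $i$-edge from $v$ to a suitable safe vertex.
\end{enumerate}
Let $n_G$ be the number of vertices. The only directed cycle without safe vertices is $\mathcal C$, and outlets are entered only by $0$-edges. Hence:
\begin{enumerate}[label=(G\arabic*)]
\item\label{g:one} From any vertex $v$, the word $i^l$ leads to a safe vertex for some $1\le l\le n_G$, unless $v$ is an outlet and $i=1$. From an outlet, the letter $0$ leads to a safe vertex.
\item\label{g:two} The set $V_i$ of vertices reached from safe vertices by words $i^l$, $l\ge0$, contains only safe vertices and second vertices of the paths in (2).
\end{enumerate}

\subsubsection*{The diffeomorphisms}
Choose disjoint metric balls $B_v$, one for each vertex $v$. Take them so small and so near the position of $v$ that the union of $B_v$ and this position has diameter less than $\eta$, as do its images under the $f_i$. Let $B_v'\subset B_v''$ be the concentric balls with $1/2$ and $3/4$ of the radius. Put $S=\bigcup_xB_{s_x}$, and let $\beta:\B\to B_b$ be the rescaled exponential map. For each edge $e$, with endpoint $v'$, choose $y_e\in\inte B'_{v'}$. For each $x\in X$ choose $y_x\in\inte B_{s_x}$. We take all these points distinct, and give them disjoint open neighborhoods $Y_e\subset B'_{v'}$ and $Y_x\subset B_{s_x}$.

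\emph{Step 1.} For $i\ne1$, Lemma~\ref{l:extend} gives a smooth $g_i$, at distance less than $\varepsilon$ from $f_i$, such that
\begin{equation}\label{e:edge}
g_i(B_v)\subset Y_e\ \text{ and }\ \|Dg_i\|<\tfrac12\text{ on }B_v\qquad\text{if $e$ is the $i$-edge leaving $v$.}
\end{equation}

\emph{Step 2.} Apply Lemma~\ref{l:boxes} to $g_0$, with $E$ the set of all $y_e$ and $y_x$, and with $\zeta$ small. We obtain embeddings $\varphi_1,\varphi_2,\ldots$ with images of diameter less than $\eta$, such that
\begin{equation}\label{e:cover}
M=\bigcup_{n=0}^d\bigcup_l g_0^n\varphi_l(\tfrac12\inte\B).
\end{equation}

\emph{Step 3.} If $v$ is not an outlet, define $g_1$ on $B_v$ as an embedding that satisfies \eqref{e:edge} and whose image misses all $\varphi_l(\B)$. For each $l$ choose $x\in X$ within $\eta$ of $\varphi_l(0)$. Let $w_l$ be the label of the walk that goes from $b$ to $c$, makes $l$ turns around $\mathcal C$, and then goes directly to $c_x$ and on to $o_x$. Put $D_l=g_{w_l}(B_b)\subset\inte B_{o_x}$.

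These discs are disjoint. Indeed, let $R:B_c\to B_c$ be the injective map given by one turn around $\mathcal C$, and let $I$ be the image of $B_b$ on its arrival in $B_c$. The sets $I$ and $R(B_c)$ lie in different neighborhoods $Y_e$, so the sets $R^l(I)$ are disjoint. Define
\[
g_1=\varphi_l\circ\beta^{-1}\circ g_{w_l}^{-1}\quad\text{on }D_l .
\]
By \eqref{e:cover}, and if $\zeta$ was small enough, we now have $g_{w_l}(B_b'')\subset\inte D_l$ and
\begin{gather}
M=\bigcup_{n=0}^dg_0^n(O),\quad\text{where }O=\bigcup_lg_{w_l1}(\inte B_b'),\label{e:O}\\
(4\max\|Dg_0\|)^d\,\|Dg_{w_l1}\|<\tfrac18\quad\text{on }B_b''.\label{e:small}
\end{gather}

\emph{Step 4.} Let $E$ be the union of the discs on which $g_1$ has been defined. Apply Lemma~\ref{l:boxes} once more, perturbing $g_0$ so little that \eqref{e:edge}, \eqref{e:O}, \eqref{e:small} and $g_{w_l}(B_b'')\subset\inte D_l$ persist. We obtain disjoint discs $Q_j\subset M\setminus E$ with $\operatorname{diam}f_1(Q_j)<\eta$. Define $g_1$ on $Q_j$ as an embedding into $Y_x$, for some $x$ within $\eta$ of $f_1(Q_j)$. Take the images disjoint from each other and from all $\varphi_l(\B)$. Finally, extend $g_1$ by Lemma~\ref{l:extend}.

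The smooth system $g$ is at distance less than $\varepsilon$ from $f$. It has the following three properties, each of which is $C^1$ open.
\begin{enumerate}[label=(\alph*)]
\item\label{a} For each $i$-edge from $v$ to $v'$, we have $g_i(B_v)\subset\inte B'_{v'}$.
\item\label{b} For each $x\in M$ there is $0\le n\le d$ with $g_0^n(x)\in\bigcup_v\inte B_v$ or $g_1g_0^n(x)\in\inte S$.
\item\label{c} The maps $g_{w_l10^n}$, $0\le n\le d$, have derivatives of norm less than $1/8$ on $B_b''$, and the images of $\inte B_b'$ under these maps cover $M$.
\end{enumerate}

The next lemma is the usual covering argument, compare \cite{hn,bfms}.

\begin{lemma}\label{l:minimal}
A system with properties \ref{a}, \ref{b}, \ref{c} is minimal and expanding.
\end{lemma}

\begin{proof}
Expansion follows from \ref{c}. The vertex $b$ can be reached from every vertex. So by \ref{a} and \ref{b}, every point has an image in $B_b''$. Given $z_0\in M$, choose points $z_j\in B_b'$, $j\ge1$, and maps $h_j$ from \ref{c} with $h_j(z_j)=z_{j-1}$. For $j\ge2$ the set $h_j(B_b'')$ meets $B_b'$, and by the derivative bound it lies in $B_b''$. So $h_1\circ\cdots\circ h_n(B_b'')$ contains $z_0$ and has diameter $O(8^{-n})$.
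\end{proof}

\subsection{Negative fiber Lyapunov exponents for all probabilities}

As in \cite{hom}, we make the exponents negative by inserting a very strong contraction while keeping an upper bound on the derivatives. To treat all $p$ together, we need the contraction to be met with a frequency that is bounded below independently of $p$. The graph $G$ was chosen for this purpose: up to a constant factor, leaving it is no more likely than returning to it.

\begin{lemma}\label{l:mass}
There is $c_0>0$, depending only on $G$, $d$ and $k$, such that $m(S)\ge c_0$ for every system with properties \ref{a} and \ref{b}, every $p$ and every stationary measure $m$.
\end{lemma}

\begin{proof}
Constants $C_j$ depend only on $G,d,k$. Put $\bar p=p_0^{d+1}p_1$, and choose a letter $i$ with $p_i\ge1/(k+1)$. Let $T_x$ be the first time $n\ge1$ with $g^n_\omega(x)\in S$. By \ref{a}, \ref{b} and \ref{g:one}, each point is sent into $S$ by one of the words $0^n1$, $0^{n+1}$, $0^ni^l$, where $n\le d$ and $1\le l\le n_G$. Each of these has probability at least $(k+1)^{-n_G}\bar p$. Therefore
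\[
\E T_x\le C_1/\bar p\qquad\text{for all }x\in M .
\]

Now let $x\in S$. Follow $\omega$ in $G$ from the corresponding safe vertex. Stop at the first time $T'\ge1$ at which the walk has returned to a safe vertex or has read the letter $1$ at an outlet. By \ref{g:one} for the letter $i$, we have $\E T'\le C_2$. To stop at an outlet, there must be an $n\ge0$ such that $T'>n$ and the next $d+2$ letters are $0^{d+1}1$. This has probability at most $\bar p\sum_n\nu^+(T'>n)\le C_2\bar p$. By the Markov property,
\[
\E T_x\le C_2+C_2\bar p\cdot C_1/\bar p=C_2(1+C_1)\qquad\text{for }x\in S .
\]
Since $S$ is reached almost surely from every point, Kac's formula gives $\int_S\E T_x\,dm(x)=1$. The lemma follows.
\end{proof}

Let $g$ be the system from Section~\ref{s:approx}, and fix a letter $i$. By \eqref{e:edge}, each cycle of $i$-edges in $V_i$ carries a unique periodic orbit of $g_i$, with one point in each of its balls. Mark one point on each such orbit. For $i=0$ take the marked points in $O$, which is possible by \eqref{e:O}. Choose $\rho$ so small that the $2\rho$-balls around the marked points lie in $\bigcup_{v\in V_i}g_i(\inte B_v)$, and for $i=0$ also in $O$.

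Let $\psi$ be a smooth function on $[0,2\rho]$ that vanishes on $[0,\rho]$, equals $t$ near $2\rho$, and satisfies $\psi(t)\le t$ and $0\le\psi'\le3$. For $0<\tau<1$, let $\xi_i$ act on these $2\rho$-balls by changing the geodesic radius $t$ to $\tau t+(1-\tau)\psi(t)$, and let it be the identity elsewhere. For small $\rho$ we have $\|D\xi_i\|\le4$ everywhere, and $\|D\xi_i\|\le2\tau$ on the $\rho$-balls. Put $\tilde g_i=\xi_i\circ g_i$.

\begin{lemma}\label{l:strong}
The system $\tilde g$ has properties \ref{a}, \ref{b}, \ref{c}. Moreover, there are $\Lambda>1$ and $n_0$, independent of $\tau$, for which it has the following $C^1$ open property.
\begin{enumerate}[label=(\alph*),start=4]
\item\label{d} For each $i$ we have $\|D\tilde g_i\|<\Lambda$, and every $\tilde g_i$-orbit from $S$ visits $Z_i=\{\|D\tilde g_i\|<\tau\}$ before time $n_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $\tilde g_i$ and $g_i$ differ only in the interiors of the balls $B_v$, $v\in V_i$, and they give these balls the same images. This proves \ref{a}, and also \ref{b} if one takes the least possible $n$.

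By \ref{g:two}, $\tilde g_{w_l1}=g_{w_l1}$ on $B_b$. So the derivative bound in \ref{c} follows from \eqref{e:small}. As $\xi_0$ is supported in $O$, backward orbits under $\tilde g_0$ and $g_0$ agree up to their first visit to $O$. So \eqref{e:O} gives the covering in \ref{c}.

The bound $\Lambda$ exists because $\|D\xi_i\|\le4$. After at most $n_G$ steps, a $\tilde g_i$-orbit from $S$ follows a cycle of $i$-edges in $V_i$. From then on its distance to the corresponding periodic orbit is at least halved in each step, since $\xi_i$ does not increase the distance to the marked point. This distance drops below $\rho$ after a number of steps bounded independently of $\tau$. Within one more turn the orbit visits $Z_i$.
\end{proof}

Consider any system $\hat g$ with properties \ref{a}--\ref{d}, any $p$ and any stationary measure $m$. Take $i$ with $p_i\ge1/(k+1)$. By stationarity, \ref{d} and Lemma~\ref{l:mass},
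\[
n_0\,m(Z_i)\ge p_i^{n_0}m(S)\ge c_0(k+1)^{-n_0}.
\]
Consequently
\[
\lambda(m)\le\sum_jp_j\int\ln\|D\hat g_j\|\,dm\le\ln\Lambda+\frac{c_0}{n_0(k+1)^{n_0+1}}\ln\tau .
\]
Fix $\tau$ so that the right-hand side is negative. By Lemmas~\ref{l:minimal} and~\ref{l:strong}, a $C^1$ neighborhood of $\tilde g$ consists of minimal expanding systems with negative fiber Lyapunov exponents for every $p$. By Theorem~\ref{t:generic}, an open and dense subset of this neighborhood lies in $\mathcal S$. Since $\tilde g$ is within $3\varepsilon$ of the system we started from, Theorem~\ref{t:dense} follows. \qed

\section{Iterated function systems with an additional generator}

Expansion was used only to control how a perturbation affects long compositions that contain the perturbed map many times. If the perturbed map is an additional generator, this difficulty disappears.

\begin{theorem}\label{t:extra}
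Let $d\ge1$ and $1\le r\le\infty$. Let $f\in\mathcal D^r$ be minimal, and let $(f,p)$ have negative fiber Lyapunov exponents. Then $(f_0,\ldots,f_k,g)$ is proximal for an open and dense set of $g\in\Diff^r(M)$. For each such $g$, it synchronizes exponentially with probabilities $((1-t)p,t)$ for all small $t>0$.
\end{theorem}

\begin{proof}
Inequality \eqref{e:local} persists for small $t$. So the second assertion follows from the first and Proposition~\ref{p:crit}.

Distal pairs, full tuples and twins for $g$ now refer to the system $(f_0,\ldots,f_k,g)$. Points within distance $\delta$ are already proximal for $f$. So \eqref{e:distal} holds for all $g$, and proximality is open. If it is not dense, then $K(g)=K\ge2$ on a nonempty open set $\U\subset\Diff^r(M)$, and Lemma~\ref{l:twins} applies.

For each $g\in\U$, the full tuples form a compact $f$-invariant set. As in Lemma~\ref{l:sinks}, it contains a tuple of hyperbolic attracting fixed points of some $f_w$. There are only countably many such tuples. By Baire's theorem we may assume that a single one, $A=(a_1,\ldots,a_K)$, is full for all $g\in\U$. The same then holds for each tuple in the closure of its $f$-orbit. By minimality, every point of $M$ is the first entry of such a tuple.

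Fix $g\in\U$ and $z\in M$. Take such a tuple with first entry $g^{-1}(z)$, and apply $h_s\circ g$ with $H$ small. We obtain a tuple $A'$ such that
\begin{equation}\label{e:free}
(z+s,A')\text{ is full for }h_s\circ g\text{, for all small }s .
\end{equation}
As in the last paragraph of the proof of Lemma~\ref{l:connect}, this gives the conclusion of that lemma for $i=0,\ldots,k$. The proof of Lemma~\ref{l:inverse} then shows that the maps $f_i^{-1}$ preserve distality, for every $g\in\U$. Hence they preserve full tuples and twins.

Now take $z=a_1$. Let $y$ lie in the basin $B$ of $a_1$ under $f_w$, and write $f_w^n(y)=z+s_n$ for large $n$. By \eqref{e:free}, the tuple $(y,f_w^{-n}(A'))$ is full for $h_{s_n}\circ g$. If $A_*$ is a limit point of $f_w^{-n}(A')$, then $(y,A_*)$ is full for $g$, for every $y\in B$. So $B$ consists of mutual twins, and so does each $f_u^{-1}(B)$. These open sets cover $M$, contrary to Lemma~\ref{l:twins}(ii).
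\end{proof}

\end{document}
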